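\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\pname}[1]{\textsc{#1}}
\newcommand{\EC}{\pname{Equitable Coloring}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\WH}{\textsf{W}[1]-hard}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}

\title{Feedback Edge Set and Other Structural Parameterizations for Equitable Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is equitable when the sizes of any two color classes differ by at most one.
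Deciding whether a graph has an equitable $k$-coloring is \WH\ parameterized by feedback vertex set, and Gomes, Guedes and dos Santos left the parameterization by feedback edge set as their main open problem.
We show that, on $n$-vertex graphs with a feedback edge set of size $f$, the problem can be solved in $2^{\Oh(f)}+\Oh(n)$ time for $k\ge3$, where $k$ is part of the input.
The dependence on $f$ is optimal under the Exponential Time Hypothesis.
The algorithm rests on a characterization of the equitably $k$-colorable graphs with $n\ge c(f+1)$, for an absolute constant $c$.
As for kernelization, the characterization gives a kernel with $\Oh(f^2)$ vertices and edges.
It also improves the known cubic kernel for the max leaf number to a quadratic one, whose exponent is optimal unless $\collapse$.
Finally, we prove that the problem is fixed-parameter tractable parameterized by the distance to threshold graphs, connected or not.
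This answers all three tractability questions of Gomes, Guedes and dos Santos.
\end{abstract}

\section{Introduction}

In \EC, introduced by Meyer~\cite{meyer}, we are given a graph $G$ on $n$ vertices and an integer $k$, and must decide whether $G$ has a proper $k$-coloring whose classes differ in size by at most one.
Forests are well understood.
Bollob\'as and Guy~\cite{bg} gave a degree condition for a tree to be equitably $3$-colorable, and Chen and Lih~\cite{cl} characterized the equitably $k$-colorable trees.
In the form due to Miyata, Tokunaga and Kaneko and to Chang~\cite{chang}, the characterization says that, for $k\ge3$, a forest is equitably $k$-colorable if and only if each vertex lies in an independent set of size $\floor{n/k}$.

Much less is known for graphs that are only close to forests.
Bodlaender and Fomin~\cite{bf} solved the problem in polynomial time on graphs of bounded treewidth, with an exponent that grows with the treewidth.
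Dell, Husfeldt and Nikabadi~\cite{dhn} recently counted equitable colorings in $2^{\Oh(kw)}n^{\Oh(k)}$ time, given a clique-width expression with $w$ labels.
On the other hand, the reduction of Fellows et al.~\cite{fellows} shows that the problem is \WH\ parameterized by feedback vertex set and number of colors.
Fixed-parameter algorithms are known for vertex cover~\cite{fiala}, vertex integrity~\cite{gima}, max leaf number~\cite{enciso}, and distance to connected threshold graphs~\cite{reddy} (see~\cite{ggs} for the need for connectivity there).

The work closest to ours is that of Gomes, Guedes and dos Santos~\cite{ggs}.
Among other results, they gave \FPT\ algorithms for distance to cluster and to co-cluster, and a cubic kernel for the max leaf number.
They left three parameterizations undecided: feedback edge set, which they singled out as their main open problem (see also~\cite{fm}); feedback vertex set together with maximum degree; and distance to disconnected threshold graphs.
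They also raised the question of a subcubic kernel for the max leaf number.
To our knowledge, these four questions have remained open.

\smallskip
\noindent\textbf{Our results.}
We answer all four questions positively.
Let $f$ be the feedback edge set number of $G$.
Section~\ref{sec:known} collects the lower bounds against which we measure our results.
Section~\ref{sec:structure} proves the structural result behind most of the paper, Theorem~\ref{thm:structure}.
When $k\ge 3$ and $n$ is at least a constant times $f+1$, an equitable $k$-coloring exists exactly when the $\Oh(f+1)$ vertices of largest degree can be precolored so that each color, \emph{considered on its own}, can reach $\floor{n/k}$ vertices.
From this we obtain our main result, Theorem~\ref{thm:fpt}: \EC\ can be solved in $2^{\Oh(f)}+\Oh(n)$ time for $k\ge3$.
The parameterization by feedback vertex set and maximum degree follows as a corollary.
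We then turn to kernels, and give one with $\Oh(f\cdot\min\{f,\log n\})$ vertices and edges (Theorem~\ref{thm:kernel}) and one with $\Oh(\ell^2)$ vertices and edges, where $\ell$ is the max leaf number (Theorem~\ref{thm:ml}).
Lastly, a separate argument gives a $2^{\Oh(d\log d)}n^{\Oh(1)}$ algorithm for graphs at distance $d$ from threshold graphs (Theorem~\ref{thm:threshold}).
Under standard hypotheses, the exponents in both running times are optimal up to constant factors, and the exponent of $\ell$ is optimal.
We do not know whether the kernel for $f$ is optimal.

\smallskip
\noindent\textbf{Notation and Terminology.}
Graphs are simple, and we follow~\cite{cygan} for parameterized complexity.
Let $[k]=\{1,\dots,k\}$.
All colorings are proper, and $\varphi_i$ is the (possibly empty) class of color $i$ in a coloring $\varphi$.
The input is always $(G,k)$, with $n=|V(G)|$ and $q=\floor{n/k}$.
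A $k$-coloring is equitable if and only if every class has $q$ or $q+1$ vertices.
Instances with $k>n$ are positive, so we assume that $q\ge1$.
For $X\subseteq V(G)$, $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$.
For an independent set $T$, $\alpha(T)$ is the maximum size of an independent set of $G$ containing $T$.

The \emph{feedback edge set number} $f$ is the least number of edges whose deletion leaves a forest.
It equals $|E(G)|-n$ plus the number of components.
The \emph{max leaf number} is the largest number of leaves in a spanning forest with the same components as $G$.
The \emph{distance} to a graph class is the least size of a vertex set, called a \emph{modulator}, whose deletion leaves a graph in the class.
Arithmetic on $\Oh(\log n)$-bit integers takes unit time.

\section{Known results and simple consequences}\label{sec:known}

For $k\le2$ the problem is polynomial: with two colors, we only choose which side of each bipartite component gets color $1$, and this is a subset sum problem with total at most $n$.
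Lower bounds come from the following folklore padding.

\begin{observation}\label{obs:pad}
A graph on $N$ vertices is $k$-colorable if and only if adding $(k-1)N$ isolated vertices to it gives an equitably $k$-colorable graph.
\end{observation}

We apply it to three known results.
Under the Exponential Time Hypothesis (ETH), for each fixed $k\ge3$, $k$-colorability of graphs with $N$ vertices and $M$ edges cannot be decided in $2^{o(N+M)}$ time~\cite{ipz}.
Also under ETH, the chromatic number of graphs with a vertex cover of size $d$ cannot be computed in $2^{o(d\log d)}N^{\Oh(1)}$ time~\cite{lms}.
Finally, unless $\collapse$, \pname{3-Coloring} has no generalized kernel of $\Oh(N^{2-\delta})$ bits for any $\delta>0$~\cite{jp}.
The padded graph has $f\le M$, the same vertex cover number, and max leaf number $\Oh(N)$ when $k=3$.
Edgeless graphs are threshold, cluster and co-cluster graphs.
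We therefore obtain the following.

\begin{corollary}\label{cor:lower}
The following hold for \EC.
\begin{enumerate}
\item Under ETH, it has no $2^{o(f)}n^{\Oh(1)}$ algorithm, for any fixed $k\ge3$.
\item Under ETH, it has no $2^{o(d\log d)}n^{\Oh(1)}$ algorithm, where $d$ is the distance to threshold, to cluster, or to co-cluster graphs.
\item Unless $\collapse$, it has no kernel of $\Oh(\ell^{2-\delta})$ bits for any $\delta>0$, where $\ell$ is the max leaf number.
\end{enumerate}
\end{corollary}

\section{Equitable coloring of graphs with few cycles}\label{sec:structure}

Throughout this section,
\[
\eps=10^{-4},\qquad 3\le k\le n,\qquad f+1\le\eps^3n .
\]
Since $q\ge1$, we have $n/(2k)<q\le n/k$.
Fix a spanning forest $F$ with the same components as $G$, and root each of its trees.
The $f$ edges outside $F$ are the \emph{feedback edges}.
The \emph{weight} $w(v)$ of a vertex is its number of children in $F$, and $w(X)=\sum_{v\in X}w(v)$.
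Thus $w(V(G))<n$, and every vertex set $R$ satisfies
\begin{equation}\label{eq:nbhd}
|N[R]|\le w(R)+2|R|+f .
\end{equation}

Our strategy has two parts.
We first show that it suffices to find a \emph{single} color class with $q$ vertices and large weight.
We then take a coloring that is as balanced as possible, and show that either it is equitable or it leads to such a class.

\subsection{One heavy class suffices}

The first two lemmas use the method of accessible classes from the proof of the Hajnal--Szemer\'edi theorem by Kierstead and Kostochka~\cite{kk}.
Let $\psi$ be an $r$-coloring of a graph $H$, and let $S\subseteq V(H)$.
A vertex is \emph{movable} to $\psi_j$ if it lies outside $S\cup\psi_j$ and has no neighbor in $\psi_j$.
A class is \emph{accessible} if it starts a sequence of distinct classes that ends in a class of minimum size, and in which each class but the last has a vertex movable to the next.
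In particular, all smallest classes are accessible.

\begin{lemma}\label{lem:access}
Suppose that $\psi$ minimizes $\sum_i|\psi_i|^2$ among the $r$-colorings of $H$ that agree with it on $S$, and that $\psi$ is not equitable.
Let $\mu$ be the minimum size of a class, $a$ the number of accessible classes, and $B$ the union of the other classes.
Then:
\begin{enumerate}
\item every accessible class has at most $\mu+1$ vertices, and $1\le a\le r-1$;
\item $|B|>(r-a)|V(H)|/r$;
\item every vertex of $B\setminus S$ has a neighbor in every accessible class.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving one vertex along each step of a sequence as above gives a coloring in which the first class loses a vertex, the last one gains a vertex, and the other sizes are unchanged.
If the first class had at least $\mu+2$ vertices, the sum of squares would decrease.
Some class does have at least $\mu+2$ vertices, so the first item follows.
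Every class in $B$ has at least $\mu+1$ vertices, whereas the accessible classes have average size less than $\mu+1$.
This gives the second item.
The third holds because a class with a vertex movable to an accessible class is itself accessible.
\end{proof}

\begin{lemma}\label{lem:sparse}
If $H$ is $r$-colorable and $|E(H)|\le(1-1/r)|V(H)|$, then $H$ is equitably $r$-colorable.
\end{lemma}

\begin{proof}
Otherwise, Lemma~\ref{lem:access} with $S=\emptyset$ gives
\[
|E(H)|\ge a|B|>\frac{a(r-a)}{r}|V(H)|\ge\frac{r-1}{r}|V(H)|.\qedhere
\]
\end{proof}

Call $X\subseteq V(G)$ \emph{admissible} if it is independent and $G-X$ is $(k-1)$-colorable, that is, if it is a class of some $k$-coloring of $G$.
An independent superset of an admissible set is admissible.
An admissible set $X$ is \emph{heavy} if $|X|=q$ and $w(X)\ge q+f+1$.

\begin{lemma}\label{lem:heavy}
If $G$ has a heavy set, then $G$ is equitably $k$-colorable.
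\end{lemma}

\begin{proof}
Let $X$ be heavy.
Each edge of $F-X$ is determined by its lower end, which is neither in $X$ nor a child of a vertex of $X$.
Since $X$ is independent and $n-q\le(k-1)(q+1)$,
\[
|E(G-X)|\le n-q-w(X)+f\le(n-q)-(q+1)\le\Bigl(1-\frac1{k-1}\Bigr)(n-q).
\]
By Lemma~\ref{lem:sparse}, $G-X$ has an equitable $(k-1)$-coloring.
Its classes have $q$ or $q+1$ vertices, because $(k-1)q\le n-q\le(k-1)(q+1)$.
We add $X$ as the last class.
\end{proof}

Only a few vertices are needed to make a set admissible.
For each admissible set $X$, fix an inclusion-minimal admissible subset $X^\circ\subseteq X$.

\begin{lemma}\label{lem:core}
For every admissible $X$, we have $|X^\circ|\le f/(k-2)\le 3f/k<\eps q$.
\end{lemma}

\begin{proof}
Each $v\in X^\circ$ has at least $k-1$ neighbors in some component of $G-X^\circ$.
Otherwise, we could take a $(k-1)$-coloring of $G-X^\circ$, permute the colors in each component so that no neighbor of $v$ has color $1$, and give color $1$ to $v$.
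Then $X^\circ\setminus\{v\}$ would be admissible.
Hence, when the vertices of $X^\circ$ are put back one at a time, each raises the feedback edge set number by at least $k-2$.
This proves the first inequality.
The others follow from $k\ge3$ and $3f/k\le3\eps^3n/k<6\eps^3q$.
\end{proof}

Our next goal is to find a heavy set when some color is barely able to reach $q$ vertices.
Let $X$ be independent.
A vertex of $N(X)$ is \emph{private} if it has exactly one neighbor in $X$.
A vertex $x\in X$ is \emph{clean} if it is not a root, all its neighbors are private, and no vertex of $N[x]$ is an end of a feedback edge.
The neighbors of a clean vertex are its parent and its children, and they are pairwise nonadjacent.
Let $u(X)$ be the number of vertices of $X$ that are not clean.

\begin{lemma}\label{lem:count}
Every independent set $X$ satisfies $w(X)\ge|N(X)|-|X|+u(X)/2-2f$.
\end{lemma}

\begin{proof}
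Let $r$ be the number of roots in $X$, and $s$ the number of edges from $X$ to vertices that are not private.
At most $w(X)+|X|-r+f$ edges meet $X$, so
\[
|N(X)|\le w(X)+|X|-r+f-s/2 .
\]
The vertices of $X$ that have only private neighbors have pairwise disjoint closed neighborhoods.
At most $2f$ of these neighborhoods contain an end of a feedback edge.
Thus $u(X)\le r+s+2f$, and so $r+s/2\ge u(X)/2-f$.
Substituting proves the lemma.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $T$ be admissible, with $|T|\le q\le\alpha(T)\le q+2\eps n$.
If $k\ge4$ or $|T|\le q-10\eps n$, then $G$ has a heavy set.
\end{lemma}

\begin{proof}
The graph $G-N[T]$ becomes a forest after deleting at most $f$ vertices.
By~\eqref{eq:nbhd}, it follows that $\alpha(T)\ge|T|+(n-w(T)-2|T|-2f)/2$, that is,
\begin{equation}\label{eq:wT}
w(T)\ge n-2\alpha(T)-2f .
\end{equation}

Among the independent sets of size $\alpha(T)$ containing $T$, let $I$ have maximum weight.
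Suppose that some $x\in I\setminus T$ is clean with respect to $I$.
If $x$ has a child, replacing $x$ by its parent and a child gives a larger independent set.
If it has none, replacing $x$ by its parent increases the weight.
Both are impossible, so $u(I)\ge|I\setminus T|$.
As $I$ is maximal, $|N(I)|=n-|I|$, and Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:wI}
w(I)\ge n-2\alpha(T)-2f+|I\setminus T|/2 .
\end{equation}

Let $X$ consist of $T$ and the $q-|T|$ heaviest vertices of $I\setminus T$.
It is admissible and has $q$ vertices.
Write $q-|T|=\theta|I\setminus T|$ with $0\le\theta\le1$.
By~\eqref{eq:wT} and~\eqref{eq:wI},
\begin{align*}
w(X)&\ge(1-\theta)w(T)+\theta w(I)\ge n-2\alpha(T)-2f+(q-|T|)/2\\
&\ge q+(n-3q)+(q-|T|)/2-4\eps n-2f .
\end{align*}
Both $n-3q$ and $(q-|T|)/2$ are nonnegative, and by hypothesis one of them is at least $5\eps n$.
Hence $w(X)\ge q+\eps n-2f\ge q+f+1$.
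\end{proof}

\subsection{Balancing a viable precoloring}

Let $U\subseteq V(G)$ contain every vertex of degree at least $\eps n/(f+1)$.
A $k$-coloring $\varphi$ of $G[U]$ is \emph{viable} if, for each color $i$, some extension of $\varphi$ to a $k$-coloring of $G$ uses $i$ on at least $q$ vertices.
The extension may depend on $i$.

Until Theorem~\ref{thm:structure}, we assume that $\varphi$ is viable and that $G$ is \emph{not} equitably $k$-colorable, and we seek a contradiction.
By Lemma~\ref{lem:heavy}, there is no heavy set.
For each color $i$, fix an admissible set $X_i$ with $|X_i|\ge q$ and $X_i\cap U=\varphi_i$.
The vertices whose colors we keep fixed are those of
\[
S=\{v : w(v)>\tau\},\qquad\text{where }\tau=\max\Bigl\{\frac k\eps,\frac{\eps n}{f+1}\Bigr\}.
\]
Note that $S\subseteq U$ and $|S|\le\eps n/k<2\eps q$.

\begin{lemma}\label{lem:light}
Let $R\subseteq V(G)\setminus S$ with $|R|\le\max\{1,f/(k-2)\}$.
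Then $|N[R]|\le2\eps n$.
Moreover, $\alpha(T\cup R)\ge\alpha(T)-2\eps n$ whenever $T\cup R$ is independent.
\end{lemma}

\begin{proof}
By~\eqref{eq:nbhd}, the first statement follows once we show that $w(R)\le\eps n$.
If $|R|\le f/(k-2)$, then $w(R)\le|R|\tau\le\max\{3f/\eps,\eps n\}=\eps n$.
Now suppose that $R=\{v\}$ and $w(v)>\eps n$.
As $v\notin S$, we have $k/\eps>\eps n$, so $q<\eps^{-2}$ and $w(v)>\eps^{-2}(f+1)\ge q+f+1$.
Also $v\in U$, so $v\in X_i$ for some $i$.
Since $|X_i^\circ|<q$, there is a set of size $q$ between $X_i^\circ\cup\{v\}$ and $X_i$.
This set is heavy, a contradiction.

For the second statement, take a maximum independent set containing $T$, remove $N(R)$ from it, and add $R$.
\end{proof}

Among the $k$-colorings of $G$ that agree with $\varphi$ on $S$, choose $\psi$ so that
\begin{itemize}
\item[(C1)] $\sum_i|\psi_i|^2$ is minimum, and
\item[(C2)] subject to (C1), the largest weight of a smallest class is maximum.
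\end{itemize}
Let $\mu$, $a$ and $B$ be as in Lemma~\ref{lem:access}, and let $Y$ be a largest class.
Then $|Y|\ge\mu+2$, $|Y|>n/k$, and $Y\subseteq B$.
The next three lemmas exclude every value of $a$.

\begin{lemma}\label{lem:many}
Either $a=1$, or $a=2$ and $k\le4$.
\end{lemma}

\begin{proof}
Otherwise one of the following two cases occurs.

Suppose that $k\ge5$ and $2\le a\le k-2$.
By Lemma~\ref{lem:access},
\[
|E(G)|\ge a(|B|-|S|)\ge(1-\eps)\frac{a(k-a)}{k}\,n\ge(1-\eps)\frac65\,n>n+f,
\]
which is impossible.

Suppose that $k\ge4$ and $a=k-1$.
Choose $X$ with $Y^\circ\subseteq X\subseteq Y$ and $|X|=q$.
Every vertex of $X\setminus S$ has degree at least $k-1$, so at least $(k-1)(1-2\eps)q$ edges meet $X$.
At most $w(X)+q+f$ edges do.
Therefore
\[
w(X)-q\ge(k-3-2\eps k)q-f\ge kq/5-f\ge n/10-f\ge f+1,
\]
and $X$ is heavy.
\end{proof}

\begin{lemma}\label{lem:two}
We have $a\ne2$.
\end{lemma}

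\begin{proof}
Suppose that $a=2$, so that $k\le4$ and $q>n/8$.
Let $P$ and $Q$ be the accessible classes, with $|P|=\mu$.
If $|Q|=\mu+1$, fix a vertex $x\in Q$ that is movable to $P$.
Let $W$ consist of $S$ and the ends of the feedback edges, so $|W|\le\eps n/2$.

Each vertex of $Y\setminus W$ has a neighbor in $P$ and a neighbor in $Q$, and hence has a child.
Suppose that at least $\eps n$ of these vertices have two or more children.
Choose $X$ with $Y^\circ\subseteq X\subseteq Y$ and $|X|=q$ that contains at least $\eps n$ of them.
Then $w(X)\ge q-|W|+\eps n\ge q+f+1$, so $X$ is heavy.
Consequently, at least $|Y|-2\eps n$ vertices $y\in Y\setminus W$ have exactly one child.
Each such $y$ has exactly two neighbors, its parent and its child, one in $P$ and one in $Q$.

For such a $y$, let $D_y$ be the component of $F[P\cup Q]$ that contains the child of $y$.
This child is the top vertex of $D_y$, so the sets $D_y$ are pairwise disjoint.
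As $|P\cup Q|<2|Y|$, fewer than $2|Y|/3$ of them have three or more vertices.
At most $\eps n/2$ of them meet $W$, and by Lemma~\ref{lem:light} the vertex $x$ has at most $2\eps n$ neighbors.
Since $|Y|/3>n/12>5\eps n$, we can choose $y$ so that $|D_y|\le2$, $D_y\cap W=\emptyset$, and $y$ is not adjacent to $x$ (if $x$ is defined).

The set $D_y$ is also a component of $G[P\cup Q]$, and it does not contain the parent of $y$.
Exchange the colors of $P$ and $Q$ on $D_y$.
The two neighbors of $y$ now have the same color, and we give $y$ the other of these two colors.
The new coloring agrees with $\varphi$ on $S$.
Whether $D_y$ is a vertex or an edge, the effect on the sizes is that $Y$ loses one vertex and one of $P,Q$ gains one.

If the class that gains had size $\mu$, we contradict (C1).
Otherwise that class is $Q$, and $x$ is defined.
No neighbor of $x$ lies in the original set $P\cup Q\cup\{y\}$, so $x\notin D_y$ and $x$ is still movable to $P$.
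After moving it, we again contradict (C1).
\end{proof}

\begin{lemma}\label{lem:one}
We have $a\ne1$.
\end{lemma}

\begin{proof}
Suppose that $a=1$, and let $Z=\psi_i$ be the unique smallest class.
Then $|Z|\le q$, and every vertex outside $Z\cup S$ has a neighbor in $Z$.
In particular, $\alpha(Z)\le q+\eps n$.

\smallskip\noindent\emph{Step 1: reduction to $k=3$.}
Let $S_i=Z\cap S=X_i\cap S$, and put
\[
T_1=S_i\cup X_i^\circ,\qquad T_0=S_i\cup Z^\circ .
\]
Both sets are admissible and have fewer than $3\eps q$ vertices.
When $k=3$, this bound is less than $q-10\eps n$.
Since $T_1\subseteq X_i$, we have $\alpha(T_1)\ge q$, so Lemma~\ref{lem:tight} forces $\alpha(T_1)>q+2\eps n$.
Applying Lemma~\ref{lem:light} to $R=Z^\circ\setminus S$ gives
\[
\alpha(T_0)\ge\alpha(S_i)-2\eps n\ge\alpha(T_1)-2\eps n>q .
\]

Add the vertices of $Z\setminus T_0$ to $T_0$ one at a time, in order of nonincreasing weight, and let $T$ be the last set of this chain with $\alpha(T)\ge q$.
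Either $T=Z$, or the next addition brings $\alpha$ below $q$.
By Lemma~\ref{lem:light}, one addition lowers $\alpha$ by at most $2\eps n$.
In both cases $\alpha(T)\le q+2\eps n$.
By Lemma~\ref{lem:tight}, we must have $k=3$ and $|T|>q-10\eps n$.

\smallskip\noindent\emph{Step 2: almost every vertex of $Z$ is clean.}
We now have $|Z\setminus T|<10\eps n$ and $|Z\setminus T_0|\ge q-11\eps n\ge n/4$.
The average weight in $Z\setminus T_0$ is thus at most $4$.
As $Z\setminus T$ consists of its lightest vertices, $w(Z\setminus T)\le40\eps n$.
The set $T$ is contained in an admissible set of size $q$, which is not heavy, so $w(T)\le q+f$.
Therefore
\begin{equation}\label{eq:wZ}
w(Z)\le q+41\eps n\le|Z|+51\eps n .
\end{equation}
On the other hand, Lemma~\ref{lem:count} gives
\[
w(Z)\ge n-2|Z|-|S|+u(Z)/2-2f\ge q+u(Z)/2-\eps n ,
\]
so $u(Z)\le84\eps n$.
Call $z\in Z$ \emph{regular} if it is clean and $N[z]\cap S=\emptyset$.
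Clean vertices have disjoint closed neighborhoods, so at most $85\eps n$ vertices of $Z$ are not regular.

\smallskip\noindent\emph{Step 3: two exchanges.}
Every regular vertex $z$ has a child.
Otherwise its only neighbor is its parent, which is private.
Exchanging the colors of these two vertices would preserve all sizes and increase $w(Z)$, contrary to (C2).

Next, a regular vertex $z$ with exactly one child has no neighbor in $Y$.
Indeed, suppose that its two neighbors are $v\in Y$ and $v'$.
They are private and nonadjacent, so we may move both to $Z$ and give $z$ the former color of $v'$.
Then $Z$ gains one vertex, $Y$ loses one, and the third class keeps its size, contrary to (C1).

Let $Z'$ be obtained from $Z$ by deleting the regular vertices with exactly one child.
By the second exchange, $Y\setminus S\subseteq N(Z')$.
By the first exchange and~\eqref{eq:wZ},
\[
2(|Z'|-85\eps n)\le w(Z')=|Z'|+w(Z)-|Z|\le|Z'|+51\eps n .
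\]
Hence $|Z'|\le221\eps n$ and $w(Z')\le272\eps n$, and~\eqref{eq:nbhd} gives $|N[Z']|\le715\eps n$.
This is impossible, since $|Y\setminus S|>n/3-\eps n$.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $G$ have $n$ vertices and feedback edge set number $f$, with $n\ge10^{12}(f+1)$, and let $3\le k\le n$.
Let $U\subseteq V(G)$ contain every vertex of degree at least $n/(10^4(f+1))$.
Then $G$ is equitably $k$-colorable if and only if $G[U]$ has a $k$-coloring $\varphi$ such that, for every color $i$, some extension of $\varphi$ to a $k$-coloring of $G$ uses $i$ on at least $\floor{n/k}$ vertices.
\end{theorem}

\begin{proof}
The restriction of an equitable coloring to $U$ is viable.
Conversely, if a viable coloring exists but no equitable one does, Lemmas~\ref{lem:many}, \ref{lem:two} and~\ref{lem:one} contradict each other.
\end{proof}

Note that the equitable coloring need not extend $\varphi$, because Lemma~\ref{lem:heavy} recolors everything outside the heavy set.

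\section{Equitable coloring parameterized by feedback edge set}\label{sec:fpt}

We now turn Theorem~\ref{thm:structure} into an algorithm.
The idea is to choose $U$ so that viability can be read off from a few small tables.
In the next two lemmas, $k\ge3$ and $n\ge10^{12}(f+1)$.
The first uses the standard closure under lowest common ancestors.

\begin{lemma}\label{lem:U}
In $\Oh(n)$ time we can find a set $U$ as in Theorem~\ref{thm:structure} such that $|U|\le7\cdot10^4(f+1)\le n/10$, every component of $G-U$ is a tree joined to $U$ by at most two edges, and at most $|U|$ components are joined to $U$ by two edges.
\end{lemma}

\begin{proof}
As $G$ has fewer than $n+f$ edges, at most $3\cdot10^4(f+1)$ vertices reach the degree threshold.
Take these vertices and the ends of the feedback edges, and close the set under lowest common ancestors in $F$.
This at most doubles its size.

A component $C$ of $G-U$ is a subtree of $F$ and meets no feedback edge.
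At most one edge goes up from $C$ to $U$.
At most one vertex of $U$ has its parent in $C$, since the lowest common ancestor of two such vertices would lie in $C$.
If $C$ has two edges to $U$, then this vertex exists and determines $C$.
\end{proof}

Fix this set $U$.
For a $k$-coloring $\varphi$ of $G[U]$, let $m_i(\varphi)$ be the largest number of vertices of color $i$ in an extension of $\varphi$ to $G$.
For $Z\subseteq U$, let $\beta(Z)$ be the independence number of $G-U-N(Z)$.
A \emph{local sum} is a sum of $\Oh(f+1)$ terms, each of which depends on at most two vertices of $U$ and is given by a table of constant size with entries in $\{0,\dots,n\}$.

\begin{lemma}\label{lem:tables}
Every $k$-coloring $\varphi$ of $G[U]$ extends to $G$.
If $k=3$, each $m_i(\varphi)$ is a local sum in the colors of the vertices of $U$.
If $k\ge4$, then $m_i(\varphi)=|\varphi_i|+\beta(\varphi_i)$, and $\beta(Z)$ is a local sum in the indicator variables of $Z$.
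All tables can be computed in $\Oh(n)$ time.
\end{lemma}

\begin{proof}
Color each component of $G-U$ from the top down.
When a vertex is reached, at most two of its neighbors are colored, so three colors suffice.
If $k\ge4$, we may first give color $i$ to any independent set of $G-U-N(\varphi_i)$, and then finish in the same way with the other $k-1\ge3$ colors.
This proves the formula for $m_i(\varphi)$.

The components of $G-U$ contribute independently to $m_i(\varphi)$ when $k=3$, and to $\beta(Z)$ when $k\ge4$.
The contribution of a component depends only on its at most two neighbors in $U$.
For each of the constantly many possibilities, dynamic programming on the tree computes it in time linear in the size of the tree.
We add up the tables of the components with no edge to $U$.
For each $v\in U$, we add up those of the components whose only edge to $U$ ends in $v$.
By Lemma~\ref{lem:U}, $\Oh(|U|)$ tables remain.
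\end{proof}

\begin{theorem}\label{thm:fpt}
\EC\ is fixed-parameter tractable parameterized by the feedback edge set number $f$.
For $k\ge3$, it can be solved in $2^{\Oh(f)}+\Oh(n)$ time, where the hidden constants do not depend on $k$.
\end{theorem}

\begin{proof}
The case $k\le2$ is polynomial, so let $k\ge3$.
If $n<10^{12}(f+1)$, we decide whether $V(G)$ splits into $k$ independent sets of size $q$ or $q+1$ by dynamic programming over subsets.
This takes $3^nn^{\Oh(1)}=2^{\Oh(f+1)}$ time.

Otherwise, we compute $U$ and the tables.
By Theorem~\ref{thm:structure}, we must decide whether some $k$-coloring $\varphi$ of $G[U]$ has $m_i(\varphi)\ge q$ for all $i$.
For $k=3$, we try all $3^{|U|}$ assignments.
For $k\ge4$, call $Z\subseteq U$ \emph{good} if it is independent and $|Z|+\beta(Z)\ge q$.
The empty set is good, since $G-U$ is a forest on at least $9n/10$ vertices.
Thus a viable coloring exists if and only if $U$ can be partitioned into at most $k$ good sets.
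Dynamic programming over the subsets of $U$ finds the least number of good sets needed in $3^{|U|}(f+1)^{\Oh(1)}$ time.
\end{proof}

By Corollary~\ref{cor:lower}, the dependence on $f$ is optimal under ETH.
Deleting all edges that meet a feedback vertex set leaves a forest, so we also obtain the following.

\begin{corollary}
On graphs with maximum degree $\Delta$ and a feedback vertex set of size $t$, \EC\ can be solved in $2^{\Oh(t\Delta)}+n^{\Oh(1)}$ time.
\end{corollary}

\section{A quadratic kernel for feedback edge set}\label{sec:kernel}

The tables of Lemma~\ref{lem:tables} already describe the instance with $\Oh((f+1)\log n)$ bits.
To turn them into a graph of that size, we must avoid checking the colors one by one.
Keep the set $U$ of Lemma~\ref{lem:U}, and let $k\ge4$.
For a $k$-coloring $\varphi$ of $G[U]$ and an interval $J\subseteq[k]$, put $\varphi_J=\bigcup_{i\in J}\varphi_i$.
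Call $J$ \emph{safe} if $\beta(\varphi_J)\ge q$, or if $J=\{i\}$ and $|\varphi_i|+\beta(\varphi_i)\ge q$.

\begin{lemma}\label{lem:intervals}
The coloring $\varphi$ is viable if and only if $[k]$ can be partitioned into at most $11$ safe intervals.
\end{lemma}

\begin{proof}
Since $\beta$ is nonincreasing, every color $i$ in a safe interval has $m_i(\varphi)\ge q$.

Conversely, let $\varphi$ be viable.
Partition $[k]$ into as few intervals $J$ as possible, subject to each being a single color or having $\sum_{v\in\varphi_J}\deg(v)\le2n/5$.
Single colors are safe by viability.
For any other interval, $G-U-N(\varphi_J)$ is a forest on at least $n/2$ vertices, so $\beta(\varphi_J)\ge n/4\ge q$.
By minimality, any two consecutive intervals have total degree sum greater than $2n/5$.
Twelve intervals would give a degree sum greater than $12n/5>2(n+f)$, which is impossible.
\end{proof}

The last ingredient is a well-known device, used for instance in~\cite{hn}: either the numbers involved are short, or the instance is so large that it can be solved outright.

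\begin{theorem}\label{thm:kernel}
On graphs with feedback edge set number $f\ge1$, \EC\ admits a kernel with $\Oh(f\cdot\min\{f,\log n\})$ vertices and edges.
In particular, it admits a kernel with $\Oh(f^2)$ vertices and edges.
\end{theorem}

\begin{proof}
If $k\le2$ or $f<\log_2n$, we solve the instance in polynomial time by Section~\ref{sec:known} or Theorem~\ref{thm:fpt}, and output a trivial equivalent instance.
If $n<10^{12}(f+1)$, the input already has $\Oh(f)$ vertices and edges.

Otherwise, we build a Boolean circuit that is satisfiable if and only if a viable coloring exists.
Its inputs are the colors of the vertices of $U$ in binary and, when $k\ge4$, the endpoints of at most $11$ intervals.
It checks that the colors lie in $[k]$ and differ across each of the at most $|U|+f$ edges of $G[U]$.
For $k=3$, it evaluates the three local sums $m_i(\varphi)$ and compares them with $q$.
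For $k\ge4$, it checks that the intervals partition $[k]$ and are safe, which takes a constant number of local sums.
Correctness follows from Lemmas~\ref{lem:tables} and~\ref{lem:intervals}.

Altogether there are $\Oh(f)$ comparisons, table lookups and additions on numbers of $\Oh(\log n)$ bits.
The circuit therefore has $\Oh(f\log n)$ gates of fan-in at most two.
The standard reductions from circuit satisfiability to \pname{3-Sat}, and from there to \pname{3-Coloring}~\cite{gjs}, have linear size.
So does Observation~\ref{obs:pad} with three colors.
By Theorem~\ref{thm:structure}, the resulting instance is equivalent to $(G,k)$.
It has $\Oh(f\log n)$ vertices and edges, and $\log_2n\le f$.
\end{proof}

\section{A quadratic kernel for max leaf number}

Let $G$ have max leaf number $\ell\ge1$, and let $D$ be its set of vertices of degree at least three.
A connected graph with max leaf number $\ell$ is a subdivision of a graph on at most $4\ell$ vertices~\cite{kw,eflr}.
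Summing over the components gives $|D|\le4\ell$.
As in~\cite{ggs}, we show that a large instance reduces to ordinary coloring; Theorem~\ref{thm:structure} lets us do so at a smaller size.
Define $p=f+1+|N[D]|$, which can be computed in linear time.

\begin{lemma}\label{lem:ml}
We have $p=\Oh(\ell^2)$.
If $k\ge3$ and $n\ge10^{12}p$, then $G$ is equitably $k$-colorable if and only if $G[D]$ is $k$-colorable.
\end{lemma}

\begin{proof}
The star at a vertex of $D$ extends to a spanning forest with at least as many leaves, so every vertex of $D$ has degree at most $\ell$.
Hence at most $4\ell^2$ edges meet $D$, and $|N[D]|\le4\ell^2+4\ell$.
A cycle that avoids $D$ is a component of $G$, and there are at most $\ell$ of these.
Thus $f\le4\ell^2+\ell$.

For the second statement, the degree threshold of Theorem~\ref{thm:structure} exceeds two, so we may take $U=D$.
It suffices to show that every $k$-coloring of $G[D]$ is viable.
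The graph $G-N[D]$ has an independent set of size at least $(n-p)/2\ge q$.
Give this set any chosen color.
The uncolored vertices have degree at most two and can be colored greedily.
\end{proof}

\begin{theorem}\label{thm:ml}
Parameterized by the max leaf number $\ell$, \EC\ admits a kernel with $\Oh(\ell^2)$ vertices and edges.
\end{theorem}

\begin{proof}
We may assume that $k\ge3$.
If $n<10^{12}p$, then $G$ has $\Oh(\ell^2)$ vertices and fewer than $n+f=\Oh(\ell^2)$ edges.
Otherwise we apply Lemma~\ref{lem:ml}.
If $k\ge|D|$, the instance is positive.
If $k<|D|$, we output $G[D]$ together with $(k-1)|D|$ isolated vertices, keeping the same $k$.
This is correct by Observation~\ref{obs:pad}, and the output has at most $16\ell^2$ vertices and $8\ell^2$ edges.
\end{proof}

This kernel can be written with $\Oh(\ell^2\log\ell)$ bits, so its exponent is optimal by Corollary~\ref{cor:lower}.

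\section{Distance to threshold}\label{sec:threshold}

Threshold graphs are the graphs with no induced $2K_2$, $P_4$ or $C_4$~\cite{ch}, so a minimum modulator $U$, of size $d$, can be found in $4^dn^{\Oh(1)}$ time by branching.
The graph $G-U$ splits into a clique $\{v_1,\dots,v_t\}$ and an independent set $I$ such that the sets $M_j=I\setminus N(v_j)$ satisfy $M_1\subseteq\dots\subseteq M_t$~\cite{ch}.
We may assume that $t\le k$ and that $v_j$ receives color $j$.
Put $M_0=\emptyset$, and $M_j=I$ for $t<j\le k$.

As in the algorithm for distance to cluster in~\cite{ggs}, we guess how $U$ is split into classes and distribute the remaining vertices by a flow.
The new difficulty is that we cannot afford to guess \emph{which} colors these classes receive.
We find them instead by a monotone search, in the spirit of the max-closed constraints of Jeavons and Cooper~\cite{jc}.

A \emph{guess} consists of an ordered partition $(U_1,\dots,U_\rho)$ of $U$ into nonempty independent sets, and a number $\sigma\in\{0,\dots,\rho\}$.
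We look for colors $p_1<\dots<p_\rho$ for these sets with $p_i\in A_i$, where
\[
A_i=\begin{cases}
\{j\in[t] : v_j\text{ has no neighbor in }U_i\} & \text{if } i\le\sigma,\\
\{t+1,\dots,k\} & \text{if } i>\sigma .
\end{cases}
\]
Call such a vector $p$ \emph{legal}.
Call it a \emph{solution} if, in addition, the resulting coloring of $G-I$ extends to an equitable $k$-coloring of $G$.
The instance is positive if and only if some guess has a solution.

Fix a legal $p$.
Color $j$ may be used on $L_j=M_j\setminus N(U_i)$ if $j=p_i$, and on $L_j=M_j$ if $j$ is none of the $p_i$.
If $e_j$ vertices of $G-I$ have color $j$, then this color must appear on between $l_j=\max\{0,q-e_j\}$ and $h_j=q+1-e_j$ vertices of $I$.
The value $e_{p_i}$ depends only on the guess, and we discard guesses for which some $h_{p_i}$ is negative.

Write $L(J)=\bigcup_{j\in J}L_j$.
Then $p$ is a solution if and only if, for every $J\subseteq[k]$,
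\begin{equation}\label{eq:hall}
|L(J)|\ge\sum_{j\in J}l_j\qquad\text{and}\qquad|L(J)|\ge|I|-\sum_{j\notin J}h_j .
\end{equation}
Indeed, by Hall's theorem, the first family says that a partial assignment meets all lower bounds.
The second says that an assignment of all of $I$ respects the upper bounds.
The former can be completed along augmenting paths, which never lower the number of vertices assigned to a color.

Each family in~\eqref{eq:hall} has the form $|L(J)|\ge c_0+\sum_{j\in J}c_j$, with $c_j\ge0$ for $j\in[k]$.
The constant $c_0$ does not depend on $p$, since $\sum_jh_j=k(q+1)-t-d$.
Let $g_j\ge0$ be the value that $c_j$ takes when $j$ is none of the $p_i$; it depends only on whether $j\le t$.
The numbers $\hat c_i=c_{p_i}$ and $\hat g_i=g_{p_i}$ are determined by the guess.

\begin{lemma}\label{lem:prefix}
A legal vector $p$ is a solution if and only if, for both families, every $R\subseteq[\rho]$, and every $x\in\{0,\dots,k\}$,
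\begin{equation}\label{eq:prefix}
\Bigl|M_x\cup\bigcup_{i\in R}\bigl(M_{p_i}\setminus N(U_i)\bigr)\Bigr|
\ge c_0+\sum_{i\in R}\hat c_i+\sum_{j\in[x]}g_j-\sum_{i:\,p_i\le x}\hat g_i .
\end{equation}
\end{lemma}

\begin{proof}
Given $R$ and $x$, let $J=\{p_i : i\in R\}\cup([x]\setminus\{p_1,\dots,p_\rho\})$.
The set on the left of~\eqref{eq:prefix} contains $L(J)$, and the right side equals $c_0+\sum_{j\in J}c_j$.
So~\eqref{eq:hall} implies~\eqref{eq:prefix}.

Conversely, given $J$, let $R=\{i : p_i\in J\}$.
Let $x$ be the largest element of $J\setminus\{p_1,\dots,p_\rho\}$, or $0$ if there is none.
Since the sets $M_j$ are nested, the set on the left of~\eqref{eq:prefix} is $L(J)$.
The right side is at least $c_0+\sum_{j\in J}c_j$.
\end{proof}

\begin{lemma}\label{lem:search}
Whether a guess has a solution can be decided in $2^dn^{\Oh(1)}$ time.
\end{lemma}

\begin{proof}
We maintain a vector $p$ such that every solution $p^*$ satisfies $p^*\le p$ coordinatewise.
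We start with $p=(k,\dots,k)$, and reject if a coordinate reaches $0$.

If $p_i\notin A_i$, or if $i<\rho$ and $p_i\ge p_{i+1}$, then every solution has $p^*_i<p_i$, and we decrease $p_i$ by one.
Otherwise $p$ is legal.
We then test all inequalities~\eqref{eq:prefix}, and accept if they hold.

Suppose that one fails, for some $R$ and $x$, and let $p^*$ be a solution.
The left side for $p^*$ is no larger than that for $p$, so the right sides must differ.
Hence $\{i : p^*_i\le x\}$ strictly contains $\{i : p_i\le x\}$.
Both sets are initial segments of $[\rho]$.
If all $p_i$ are at most $x$, there is thus no solution, and we reject.
Otherwise, let $i$ be the first index with $p_i>x$.
Every solution has $p_i^*\le x$, so we set $p_i=x$.

Each round that does not stop decreases a coordinate.
There are thus at most $\rho k+1$ rounds, each taking $2^\rho n^{\Oh(1)}$ time.
\end{proof}

\begin{theorem}\label{thm:threshold}
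\EC\ can be solved in $2^{\Oh(d\log d)}n^{\Oh(1)}$ time, where $d$ is the distance to threshold graphs.
\end{theorem}

\begin{proof}
There are at most $(d+1)d^d$ guesses, and we apply Lemma~\ref{lem:search} to each.
\end{proof}

\section{Final Remarks}

We have shown that \EC\ is fixed-parameter tractable under the three parameterizations left open in~\cite{ggs}, and that its kernel for the max leaf number can be made quadratic.
Corollary~\ref{cor:lower} shows that the running times of Theorems~\ref{thm:fpt} and~\ref{thm:threshold} and the exponent of Theorem~\ref{thm:ml} are optimal.
It also shows that the $2^{\Oh(d\log d)}$ dependence obtained in~\cite{ggs} for distance to cluster and to co-cluster cannot be improved under ETH.

Two natural extensions of Theorem~\ref{thm:fpt} are unlikely to hold.
Feedback edges cannot be replaced by feedback vertices~\cite{fellows}.
Nor can they be counted block by block: the problem is \WH\ on block graphs parameterized by the number of colors~\cite{gls}, and each block of a $k$-colorable block graph has fewer than $k^2$ edges.

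The main question we leave open is whether there is a \emph{linear} kernel for feedback edge set.
A kernel with $o(f)$ vertices would contradict ETH, so Theorem~\ref{thm:kernel} is within a factor of $\Oh(\min\{f,\log n\})$ of the best possible.
This factor is the bit length of the table entries, and we were able neither to remove it nor to prove it necessary.
Finally, the constants in Theorem~\ref{thm:structure} are very large, and we did not try to optimize them.
It would be interesting to find the least constant for which such a characterization holds.

\end{document}
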